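\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\name}[1]{\underset{\sim}{#1}{}}
\newcommand{\rest}{{\restriction}}
\renewcommand{\a}{{\mathfrak a}}
\renewcommand{\b}{{\mathfrak b}}
\renewcommand{\c}{{\mathfrak c}}
\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\conc}{{}^\frown}
\newcommand{\cf}{{\rm cf}}
\newcommand{\tcf}{{\rm tcf}}
\newcommand{\pcf}{{\rm pcf}}
\newcommand{\lh}{{\rm lh}}
\newcommand{\Jbd}{J^{\rm bd}}
\newcommand{\Proof}{\noindent {\sc Proof} \hspace{0.2in}}
\newcommand{\qed}{\hfill$\square$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{mainclaim}[theorem]{Main Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{Embedding Cohen algebras into products\\ of arbitrary forcing notions}
\author{Claude}
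\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\nu$ be a singular cardinal with $\nu^{\cf(\nu)}=2^\nu$, for instance a
strong limit. We show that any product of forcing notions which add fresh
functions on the regular cardinals below $\nu$ adds a Cohen subset of $\nu^+$.
This extends Shelah's theorem on products of Cohen forcings. We also show that
the pcf hypothesis of his theorem is not needed at $\nu^+$ if
$\cf(2^\nu)=\nu^+$, but that consistently it cannot be omitted. The last result
answers a question of Friedman.
\end{abstract}

Shelah \cite{Sh595} proved in ZFC that $\prod_n\pre{\aleph_n>}2$ adds a generic
for $\pre{\aleph_{\omega+1}>}2$. This solved a problem of David and Friedman,
which Zapletal had solved under a square assumption (see \cite{Sh595}).
Shelah's argument writes prescribed bits into Cohen conditions, so it says
nothing about the following question.
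\begin{quote}
Suppose that $Q_n$ adds a new function on $\aleph_n$ whose proper initial
segments are all old. Must $\prod_n Q_n$ add a generic for
$\pre{\aleph_{\omega+1}>}2$?
\end{quote}
We prove that the answer is yes if and only if
$\aleph_\omega^{\aleph_0}=2^{\aleph_\omega}$. Nothing is assumed about the size,
closure or distributivity of the factors. They may be Souslin trees, generalized
Sacks forcings, or collapses.

The closest later work that we know is by Golshani and Mohammadpour \cite{GM}.
Let $\mu=\sup_n\kappa_n$ be a strong limit with $\cf(2^\mu)=\mu^+$. They show
that $\prod_n\pre{\kappa_n>}2$, and certain other products of closed forcings,
collapse $2^\mu$ to $\mu^+$, with no assumption on scales. We obtain a Cohen
generic in place of the collapse, for every singular $\mu$ with
$\cf(2^\mu)=\mu^+$. They also record Friedman's question whether
$\prod_n\pre{\kappa_n>}2$ always collapses $2^\mu$ to $\mu^+$ when the
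$\kappa_n$ are inaccessible. We show that consistently it does not.

As in \cite{Sh595}, the generic objects are read along a scale. On a first
reading one may take $\mu=\aleph_\omega$, $\lambda=\aleph_{\omega+1}$, and
assume GCH.

\begin{definition}\rm
\begin{enumerate}
\item $\a$ always denotes a set of regular cardinals with no largest element.
Ideals are proper, and $\Jbd$ is the ideal of bounded sets. A {\em scale} modulo
$J$ is a $<_J$-increasing cofinal sequence in $\prod\a$ of regular length. This
length is $\tcf(\prod\a/J)$. We use the same notation for an ultrafilter in
place of its dual ideal.
\item $q\ge p$ means that $q$ is stronger than $p$. Products have full support.
A forcing is {\em $\theta$-closed} if increasing sequences of length $<\theta$
have upper bounds.
\item A {\em $\kappa$-branch} for $Q$ is a $Q$-name $\name\eta$ for a function on
$\kappa$ whose proper initial segments lie in $V$. It is {\em fresh} if it is
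forced to be ordinal valued and not in $V$. If there is a fresh
$\kappa$-branch, $Q$ {\em adds a fresh function on $\kappa$} (see \cite{FKW}).
For $p\in Q$ let
$$T_p(\name\eta)=\{t:\mbox{some $q\ge p$ forces that $t$ is a proper initial
segment of }\name\eta\}.$$
\item $P$ is {\em $(\lambda,\chi)$-absorbing} if it adds a map from $\lambda$
onto $\chi$, and adds a generic for every $\lambda$-closed forcing notion of
cardinality at most $\chi$.
\end{enumerate}
\end{definition}

All the pcf theory we need is in the next lemma.

\begin{lemma}\label{pcf}
\begin{enumerate}
\item Every singular $\mu$ is the supremum of a set $\a$ with $|\a|=\cf(\mu)$
and $\tcf(\prod\a/\Jbd)=\mu^+$.
\item Let $|\a|<\mu=\sup\a$ and $\lambda=\tcf(\prod\a/J)$, where
$J\supseteq\Jbd$. Then there are $\lambda_0\in(\mu,\lambda]$ and an unbounded
$\c\subseteq\a$ such that $\tcf(\prod\c'/\Jbd)=\lambda_0$ for every unbounded
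$\c'\subseteq\c$.
\end{enumerate}
\end{lemma}

\Proof (1) is \cite[II, 1.5]{CA}. For (2) we may assume $|\a|<\min\a$. Let
$\lambda_0$ be the least cofinality of $\prod\a/D$, for an ultrafilter $D$
containing the cobounded sets. Then $\lambda_0\le\lambda$. Also $\lambda_0>\mu$,
since $\mu$ is singular and fewer than $\mu$ functions have a bound modulo
$\Jbd$. By minimality, every member of the ideal
$J_{<\lambda_0}=\{\b\subseteq\a:\pcf(\b)\subseteq\lambda_0\}$ is bounded.

The pcf theorem (see \cite[Section 4]{AM}) gives a set $\c\subseteq\a$ which
belongs to every ultrafilter $D$ with $\cf(\prod\a/D)=\lambda_0$ and satisfies
$\tcf(\prod\c/J_{<\lambda_0})=\lambda_0$. So $\c$ is unbounded, and its scale
restricts to a scale modulo $\Jbd$ on every unbounded subset. \qed

\begin{theorem}\label{main}
Let $\mu=\sup\a<\lambda$, and assume
\begin{itemize}
\item[$(*)$] $\lambda=\tcf(\prod\a/J)$ for some ideal $J\supseteq\Jbd$.
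\end{itemize}
For $\kappa\in\a$ let $Q_\kappa$ be a forcing notion with a fresh
$\kappa$-branch $\name\eta_\kappa$. Suppose that one of the following holds.
\begin{itemize}
\item[(a)] $|\a|<\mu$ and $\mu^{\cf(\mu)}=2^\mu$.
\item[(b)] $|\a|<\mu$, each $Q_\kappa$ has size at most $2^\mu$, and for every
$\theta<\mu$ all but boundedly many $Q_\kappa$ are $\theta$-closed.
\item[(c)] Each $Q_\kappa$ has size at most $2^\mu$, and for all $p\in Q_\kappa$
and $\theta<\kappa$ some level of $T_p(\name\eta_\kappa)$ has size at least
$2^\theta$.
\end{itemize}
Then $P=\prod_{\kappa\in\a}Q_\kappa$ is $(\lambda,2^\mu)$-absorbing. In
particular, if $2^{<\lambda}=2^\mu$, then $P$ adds a generic for
$\pre{\lambda>}2$.

If moreover each $Q_\kappa$ has size at most $2^\mu$, then $P$ is also
$(\cf(2^\mu),2^\mu)$-absorbing.
\end{theorem}

The main theorem of \cite{Sh595} is the case $Q_\kappa=\pre{\kappa>}2$,
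$2^{<\lambda}=2^\mu$ of (c).

\begin{corollary}\label{cor}
Let $\nu$ be singular.
\begin{enumerate}
\item Assume $\nu^{\cf(\nu)}=2^\nu$. If $Q_\kappa$ adds a fresh function on
$\kappa$ for each regular $\kappa<\nu$, then $\prod_\kappa Q_\kappa$ adds a
generic for $\pre{\nu^+>}2$.
\item Assume $\cf(2^\nu)=\nu^+$. Then $\prod_{\kappa\in\a}\pre{\kappa>}2$ adds a
generic for $\pre{\nu^+>}2$ for every $\a$ with supremum $\nu$, whether or not
$\nu^+\in\pcf(\a)$.
\end{enumerate}
\end{corollary}

\Proof For (1) use Lemma \ref{pcf}(1) and case (a). For (2) take an ultrafilter
$D$ containing the cobounded sets. Then $(*)$ holds for
$\lambda=\cf(\prod\a/D)>\nu$. Use case (c) and the last assertion of the
theorem. \qed

Under a weak closure assumption the forcing need not be a product at all.

\begin{theorem}\label{noproduct}
Let $|\a|<\mu=\sup\a$ and $\tau=\cf(\mu)$, and let $\lambda$ satisfy $(*)$.
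Assume $\theta^{<\tau}<\mu$ for all $\theta<\mu$ (this is automatic if
$\tau=\omega$). If $P$ is $\tau^+$-closed, $|P|\le\mu^\tau$, and $P$ adds a fresh
function on every $\kappa\in\a$, then $P$ is $(\lambda,\mu^\tau)$-absorbing.
\end{theorem}

Finally, the assumption on $\cf(2^\nu)$ in Corollary \ref{cor}(2) cannot be
removed.

\begin{theorem}\label{consistency}
Assume GCH, and let $\mu$ be $\mu^+$-supercompact. In some forcing extension,
$2^\mu=\mu^{++}$, $\mu$ is the supremum of an increasing sequence
$\langle\kappa_n:n<\omega\rangle$ of inaccessible cardinals, and
$\prod_n\pre{\kappa_n>}2$ preserves $\mu^{++}$. Hence this product does not
collapse $2^\mu$ to $\mu^+$, and adds no generic for $\pre{\mu^+>}2$.
\end{theorem}

\begin{remark}\rm
\begin{enumerate}
\item The arithmetic in (a) is optimal. Suppose $(*)$ holds and
$|\a|=\cf(\mu)<\mu$. Then {\em every} product of forcings with fresh
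$\kappa$-branches, $\kappa\in\a$, adds a generic for $\pre{\lambda>}2$ if and
only if $2^{<\lambda}=\mu^{\cf(\mu)}$.

One direction is (a). For the other let $Q_\kappa=\pre{\omega>}\kappa$. For
uncountable $\kappa$ it adds a cofinal subset of $\kappa$ of order type $\omega$,
whose characteristic function is fresh. The product has size $\mu^{\cf(\mu)}$.
But a forcing which adds a generic for $\pre{\lambda>}2$ has size at least
$2^{<\lambda}$. Indeed, the nodes which are forced out of the generic cannot be
dense, so above some node there are none, and this gives antichains of size
$2^\theta$ for all $\theta<\lambda$.
\item In (b), $\aleph_1$-closure is not enough. Add $\aleph_{\omega+2}$ Cohen
subsets of $\omega_1$ to a model of GCH, and for $n\ge2$ let $Q_n$ be the old
$\pre{\aleph_n>}2$. Each $Q_n$ is $\aleph_1$-closed and adds a fresh function on
$\aleph_n$. The product has size $\aleph_{\omega+1}<2^{\aleph_\omega}$.
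\item We do not know whether the bounds on size in (b) and in
Theorem~\ref{noproduct} are needed.
\end{enumerate}
\end{remark}

\noindent{\bf Proof of Theorem \ref{main}:}
We first isolate the kind of name that produces generics, and then construct
such names in two different ways.

\begin{definition}\rm
Let $\lambda$ be regular.
\begin{enumerate}
\item A {\em $(\lambda,\chi)$-code} for $P$ is a $\lambda$-branch $\name\rho$
with values in $\chi$ and with the following property. For every $p\in P$ there
is a sequence $u$ such that $u\conc\langle\xi\rangle\in T_p(\name\rho)$ for all
$\xi<\chi$.
\item A {\em tree of height $\lambda$} is a nonempty set of sequences of length
$<\lambda$, closed under initial segments, in which each node has extensions of
all greater lengths below $\lambda$.
\item A node {\em splits} if it has at least two immediate successors. A tree is
{\em perfect} if each node has an extension which splits. It is
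{\em $\chi$-wide} if each node has at least $\chi$ extensions on some level, and
hence on all higher levels.
\end{enumerate}
\end{definition}

A code for a subproduct is a code for the whole product. If the cone above $q$
has a $(\lambda,\chi)$-code for densely many $q\in P$, then so does $P$: mix the
names along a maximal antichain.

\begin{fact}\label{code}
If $P$ has a $(\lambda_0,\chi)$-code and $\lambda\ge\lambda_0$, then $P$ is
$(\lambda,\chi)$-absorbing.
\end{fact}

\Proof The code $\name\rho$ is onto $\chi$ by density. Let
$R=\{r_\xi:\xi<\chi\}$ be $\lambda$-closed. Define an increasing map
$\Phi:\pre{\lambda_0>}\chi\to R$ by recursion on length, starting anywhere and
taking upper bounds at limits. Put $\Phi(u\conc\langle\xi\rangle)=r_\xi$ if
$r_\xi\ge\Phi(u)$, and $\Phi(u\conc\langle\xi\rangle)=\Phi(u)$ otherwise.

The conditions $\Phi(\name\rho\rest\alpha)$ generate a filter. Given $p$ and a
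dense $E\subseteq R$, take $u$ as in the definition of a code, and choose
$r_\xi\in E$ above $\Phi(u)$. Some $q\ge p$ forces
$u\conc\langle\xi\rangle\subseteq\name\rho$, and so forces the filter to meet
$E$. \qed

\begin{fact}\label{trees}
Let $\kappa$ be regular.
\begin{enumerate}
\item Let $\name\eta$ be a $\kappa$-branch. If every $T_p(\name\eta)$ has a level
of size at least $\chi$, then every $T_p(\name\eta)$ is $\chi$-wide. If
$\name\eta$ is fresh, then every $T_p(\name\eta)$ is perfect.
\item If $\kappa>\omega$, a perfect tree of height $\kappa$ is $\theta$-wide for
all $\theta<\kappa$, and contains a perfect tree of height and size $\kappa$.
\end{enumerate}
\end{fact}

\Proof (1) If $q\ge p$ forces $t\subseteq\name\eta$, then $T_q\subseteq T_p$ and
all nodes of $T_q$ are comparable with $t$. If $T_q$ has no splitting node, then
$q$ forces $\name\eta=\bigcup T_q\in V$. Both assertions follow.

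(2) The first assertion is a classical argument of Kurepa. Pass to the nodes
comparable with a given one, and suppose all levels have size $<\theta$. Choose
increasing $\gamma_i<\kappa$, $i\le\theta$, so that each node on level $\gamma_i$
has two extensions on level $\gamma_{i+1}$. Fix $t$ on level $\gamma_\theta$. For
each $i<\theta$ some node of that level agrees with $t$ below $\gamma_i$ but not
below $\gamma_{i+1}$. These are $\theta$ distinct nodes, a contradiction. For the
second assertion, close off under initial segments and witnesses in $\omega$
steps. \qed

The next lemma is a relative of the disjoint refinement arguments which give
base trees (see \cite{BDH}), but it uses no closure or distributivity. For the
role of the cofinality of $\chi$ compare \cite{GS} and \cite{GM}.

\begin{lemma}\label{marks}
Let $\lambda$ be regular and $\chi$ infinite.
\begin{enumerate}
\item Let $\name b$ be a $\lambda$-branch for $P$. Suppose there is a family of at
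most $\chi$ many $\chi$-wide trees of height $\lambda$ such that every
$T_p(\name b)$ contains one of them. Then $P$ has a $(\lambda,\chi)$-code.
\item If $|P|\le\chi$ and $P$ has a $(\lambda,\chi)$-code, then $P$ has a
$(\cf(\chi),\chi)$-code.
\end{enumerate}
\end{lemma}

\Proof (1) List the family as $\langle T^\xi:\xi<\chi\rangle$, allowing
repetitions. We choose $t_\xi\in T^\xi$, an ordinal
$\beta_\xi\in(\lh(t_\xi),\lambda)$, and a set $L_\xi\subseteq T^\xi$ of $\chi$
extensions of $t_\xi$ of length $\beta_\xi$, so that
\begin{itemize}
\item[$(\dagger)$] if $\zeta<\xi$ and $t_\zeta,t_\xi$ are comparable, then
$\beta_\zeta\le\lh(t_\xi)$.
\end{itemize}
At stage $\xi$, some level of $T^\xi$ has at least $\chi$ nodes. So it has a node
$v$ such that $v\not\subseteq t_\zeta$ for all $\zeta<\xi$. The $t_\zeta$ are
distinct by $(\dagger)$, so fewer than $\lambda$ of them are initial segments of
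$v$. Extend $v$ to $t_\xi\in T^\xi$ of length at least all the corresponding
$\beta_\zeta$. Then $(\dagger)$ holds, and $\beta_\xi$, $L_\xi$ exist because
$T^\xi$ is $\chi$-wide.

By $(\dagger)$, if $\zeta\ne\xi$ and $t_\zeta,t_\xi$ are comparable, the intervals
$(\lh(t_\zeta),\beta_\zeta]$ and $(\lh(t_\xi),\beta_\xi]$ are disjoint. Hence the
sets $L_\xi$ are pairwise disjoint, and no node strictly between $t_\xi$ and a
member of $L_\xi$ belongs to any $L_\zeta$. Let $\ell$ map each $L_\xi$ onto
$\chi$ and all other sequences to $0$. Put
$$\name\rho(\alpha)=\ell(\name b\rest\alpha).$$
This is a $\lambda$-branch. Given $p$, take $T^\xi\subseteq T_p(\name b)$. For
$s\in L_\xi$ some $q\ge p$ forces $s\subseteq\name b$. This $q$ forces
$\name\rho(\beta_\xi)=\ell(s)$, and forces a value for $\name\rho\rest\beta_\xi$
which does not depend on $s$. So $\name\rho$ is a code.

(2) Let $\name b$ be the given code. List $P$ as $\langle p_\xi:\xi<\chi\rangle$,
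with each condition occurring cofinally often. The trees
$T^\xi=T_{p_\xi}(\name b)$ are $\chi$-wide by Fact \ref{trees}(1), so we can carry
out the construction above. By density, the set of $\zeta$ with
$t_\zeta\subseteq\name b$ is unbounded in $\chi$. Let
$\langle\chi_i:i<\cf(\chi)\rangle$ be increasing and cofinal in $\chi$, and let
$\name b'(i)$ be the least such $\zeta\ge\chi_i$.

If $\name b'(i)=\zeta$, then by $(\dagger)$ the earlier values of $\name b'$ can be
computed from $t_\zeta$. So $\name b'$ is a $\cf(\chi)$-branch. Given $p=p_\xi$,
take $\chi_i>\xi$. If $q\ge p$ forces $s\subseteq\name b$, where $s\in L_\xi$, and
forces $\name b'(i)=\zeta$, then $s\subseteq t_\zeta$ by $(\dagger)$. So $p$ leaves
$\chi$ possible values for $\name b'(i)$. Thus all the trees $T_p(\name b')$ are
$\chi$-wide, and (1) applies to $\name b'$. \qed

\begin{definition}\label{reduced}\rm
Let $\langle f_\alpha:\alpha<\lambda\rangle$ be a scale modulo an ideal $J$ on
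$\a$, and let $\Lambda\ge2$ bound the values of all the $\name\eta_\kappa$.
\begin{enumerate}
\item $X_\alpha=\prod_{\kappa\in\a}\pre{f_\alpha(\kappa)}\Lambda$.
\item For $x\in X_\alpha$ and $\beta\le\alpha$, the restrictions
$x_\kappa\rest f_\beta(\kappa)$ are defined for $J$-almost all $\kappa$, and so
determine an element $\hat x(\beta)$ of $X_\beta/J$. This defines a sequence
$\hat x$ of length $\alpha+1$, which depends only on $x/J$.
\item $\name x^\alpha=
\langle\name\eta_\kappa\rest f_\alpha(\kappa):\kappa\in\a\rangle$, and
$\name b(\alpha)=\name x^\alpha/J$, the class being computed in $V$.
\end{enumerate}
\end{definition}

In $P=\prod Q_\kappa$ we can extend all coordinates at once, so $\name x^\alpha$ is
forced to be in $V$. If $\name x^\alpha=x$, then $\name b\rest(\alpha+1)=\hat x$.
Hence $\name b$ is a $\lambda$-branch. We will also use:
\begin{itemize}
\item[$(\ddagger)$] if $x\in X_\alpha$ and
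$x_\kappa\in T_{p_\kappa}(\name\eta_\kappa)$ for all $\kappa$, then some $q\ge p$
forces $\name x^\alpha=x$.
\end{itemize}

\begin{lemma}\label{small}
In this setting let $\mu=\sup\a$, and let $w_\kappa$ be cardinals with
$|\prod_\kappa w_\kappa/J|\ge2^\mu$. Suppose that for each $\kappa$ there is a
family ${\cal S}_\kappa$ of at most $2^\mu$ many $w_\kappa$-wide trees of height
$\kappa$, such that every $T_p(\name\eta_\kappa)$, $p\in Q_\kappa$, contains one of
them. Then $P$ has a $(\lambda,2^\mu)$-code.
\end{lemma}

\Proof We may assume that the trees consist of sequences in $\Lambda$. For
$S=\langle S_\kappa:\kappa\in\a\rangle\in\prod{\cal S}_\kappa$ let $S^*$ be the set
of initial segments of the sequences $\hat x$, where $\alpha<\lambda$ and
$x\in X_\alpha\cap\prod S_\kappa$. There are at most $2^\mu$ sets $S^*$, and by
$(\ddagger)$ every $T_p(\name b)$ contains one.

Given such an $x$, choose $g\in\prod\a$ so that $x_\kappa$ has at least $w_\kappa$
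extensions on level $g(\kappa)$ of $S_\kappa$. Let $\beta>\alpha$ be any ordinal
below $\lambda$ with $g<_Jf_\beta$. For almost all $\kappa$, $x_\kappa$ has at least
$w_\kappa$ extensions on level $f_\beta(\kappa)$. So $\hat x$ has at least
$|\prod w_\kappa/J|$ extensions of length $\beta+1$ in $S^*$. Thus $S^*$ is a
$2^\mu$-wide tree of height $\lambda$, and Lemma \ref{marks}(1) applies. \qed

If the factors are large and the branches take large values, there may be too
many trees to list. We then use the {\em positions} at which the trees split,
since there are only $2^\mu$ sets of positions.

\begin{definition}\rm
A $\kappa$-branch $\name\eta$ for $Q$ is {\em $\theta$-rich} if for every $p\in Q$
some node of $T_p(\name\eta)$ has at least $\theta$ proper initial segments which
split in $T_p(\name\eta)$.
\end{definition}

\begin{mainclaim}\label{rich}
Let $\mu=\sup\a$, let $D$ be a countably incomplete ultrafilter on $\a$, and let
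$\lambda=\cf(\prod\a/D)>\omega$. Suppose that each $\name\eta_\kappa$ is
$\theta_\kappa$-rich and that $|\prod\theta_\kappa/D|\ge2^\mu$. Then
$P=\prod Q_\kappa$ has a $(\lambda,2^\mu)$-code.
\end{mainclaim}

We prove this after deducing the theorem. Two more facts are needed. The second
is the usual computation of the size of a regular ultraproduct.

\begin{fact}\label{dichotomy}
Let $\name\eta$ be a fresh $\kappa$-branch for $Q$, where $\kappa$ is regular, and
let $\theta<\kappa$ be an infinite cardinal. Then either $\name\eta$ is
$\theta$-rich, or the cone above some $q\in Q$ has a fresh $\kappa$-branch with
values in $\{0,1\}$.
\end{fact}

\Proof Let $q$ witness that $\name\eta$ is not $\theta$-rich, and put
$$\name S=\{\gamma<\kappa:\name\eta\rest\gamma\mbox{ splits in }
T_q(\name\eta)\}.$$
For $q'\ge q$ the tree $T_{q'}\subseteq T_q$ is perfect, so $q$ forces that
$\name S$ is unbounded. Each $\name S\cap\gamma$ is computed from
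$\name\eta\rest\gamma$, so it lies in $V$, and it has order type $<\theta$ by the
choice of $q$. Hence $\name S$ has order type at most $\theta$. As $\kappa$ is
regular in $V$, $\name S\notin V$. Take its characteristic function. \qed

\begin{fact}\label{count}
Let $\tau=\cf(\mu)<\mu$, and let $\langle\theta_i:i<\tau\rangle$ be a nondecreasing
sequence of cardinals $\ge\tau$ with supremum $\mu$. There is a countably
incomplete ultrafilter $D$ on $\tau$, containing the cobounded sets, such that
$|\prod\theta_i/D|\ge\mu^\tau$.
\end{fact}

\Proof Let $D$ be regular. That is, there are $E_\xi\in D$, $\xi<\tau$, such that
each $i$ lies in only finitely many of them. Such a $D$ is uniform and countably
incomplete. For $h\in\pre\tau\mu$ put
$$h^*(i)=\{(\xi,h(\xi)):i\in E_\xi,\ h(\xi)<\theta_i\}
\in[\tau\times\theta_i]^{<\omega}.$$
If $h(\xi)\ne k(\xi)$, then $h^*(i)\ne k^*(i)$ for all large $i\in E_\xi$. \qed

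By Fact \ref{code} it now suffices to find, in each of the three cases, a
$(\lambda_0,2^\mu)$-code for some $\lambda_0\le\lambda$. The last assertion of the
theorem then follows from Lemma \ref{marks}(2), because its hypothesis gives
$|P|\le2^\mu$.

\medskip\noindent{\em Case (c).}
Since $\lambda>\mu$, the constant functions with values below $\mu$ (which are in
$\prod\a$ after a change on a bounded set) have a $<_J$-bound $g\in\prod\a$. The map
$A\mapsto\langle A\cap g(\kappa):\kappa\in\a\rangle/J$ is one-to-one on
${\cal P}(\mu)$. So Lemma \ref{small} applies with $w_\kappa=2^{|g(\kappa)|}$ and
${\cal S}_\kappa=\{T_p(\name\eta_\kappa):p\in Q_\kappa\}$.

\medskip
In the other two cases let $\tau=\cf(\mu)$, and fix $\c$ and $\lambda_0$ as in
Lemma~\ref{pcf}(2).

\medskip\noindent{\em Case (b).}
Let $\theta<\mu$ be infinite. We claim that for all large $\kappa\in\a$, every
$T_p(\name\eta_\kappa)$ has a level of size at least $2^\theta$. If possible,
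choose $\sigma\in(\theta,\mu)$ with $2^\sigma>2^\theta$. If there is none, then
$2^\mu=(2^{<\mu})^\tau=2^\theta$, and we put $\sigma=\theta$.

Let $\kappa>\sigma$ be such that $Q_\kappa$ is $\sigma^+$-closed. For
$s\in\pre{\sigma\ge}2$ choose $p_s\ge p$ and $t_s$, both increasing with $s$, so
that $p_s$ forces $t_s\subseteq\name\eta_\kappa$ and $t_{s\conc0}$, $t_{s\conc1}$
are incomparable. At limits take upper bounds and unions. This gives $2^\sigma$
pairwise incomparable nodes of $T_p(\name\eta_\kappa)$. If $2^\theta<\kappa$, extend
$2^\theta$ of them to a common level. Otherwise either
$2^\sigma>2^\theta\ge\kappa$ or $\cf(2^\sigma)=\cf(2^\mu)>\kappa$, and in both
cases $2^\theta$ of them have the same length. This proves the claim.

Let $\langle\mu_i:i<\tau\rangle$ be an increasing sequence of infinite cardinals
with supremum $\mu$. By the claim and Fact \ref{trees}(1), there is an increasing
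cofinal sequence of $\kappa_i\in\c$ such that all the trees
$T_p(\name\eta_{\kappa_i})$ are $2^{\mu_i}$-wide. The map
$A\mapsto\langle A\cap\mu_i:i<\tau\rangle/\Jbd$ is one-to-one on ${\cal P}(\mu)$.
So Lemma \ref{small} gives a $(\lambda_0,2^\mu)$-code for
$\prod_iQ_{\kappa_i}$.

\medskip\noindent{\em Case (a).}
Choose an increasing cofinal sequence of $\kappa_i\in\c\setminus\tau^+$, $i<\tau$.
Put $\theta_i=\max(\tau,\sup_{j<i}\kappa_j)$, so that $\theta_i<\kappa_i$. Take $D$
from Fact \ref{count}. Then $\cf(\prod\kappa_i/D)=\lambda_0$ and
$|\prod\theta_i/D|\ge2^\mu$.

Let $p\in P$. By Fact \ref{dichotomy} there is $q\ge p$ such that for each $i$,
above $q_{\kappa_i}$, either $\name\eta_{\kappa_i}$ is $\theta_i$-rich or there is a
two-valued fresh $\kappa_i$-branch. One of these alternatives holds on a set in
$D$, and we restrict attention to those coordinates.

In the first alternative apply Main Claim \ref{rich}. In the second apply
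Lemma~\ref{small} to the two-valued branches, with $w_{\kappa_i}=\theta_i$ and with
${\cal S}_{\kappa_i}$ the family of perfect subtrees of $\pre{\kappa_i>}2$ of height
and size $\kappa_i$. There are at most $2^{\kappa_i}\le2^\mu$ of these, and the
other hypotheses hold by Fact \ref{trees}. Either way the cone above $q$ has a
$(\lambda_0,2^\mu)$-code. Hence so does $P$. \qed

\noindent{\bf Proof of the main claim:}
We use Definition \ref{reduced} with the ideal dual to $D$. The idea is to predict
$\name b(\alpha)$ from $\name b\rest\alpha$, and to record where the prediction
first fails. Predicting by a choice of representatives is the device familiar from
infinite hat puzzles, and the colouring below is a Bernstein construction.

There are at most $2^\mu$ sequences $\langle A_\kappa:\kappa\in\a\rangle$ with
$A_\kappa\subseteq\kappa$ and $|A_\kappa|\ge\theta_\kappa$. For each of them
$\prod A_\kappa/D$ has at least $2^\mu$ elements. A recursion of length $2^\mu$,
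which treats one such sequence and one colour at each step, gives a function
$$c:\prod\a/D\to2^\mu$$
that maps each of these sets $\prod A_\kappa/D$ onto $2^\mu$.

For $x,y\in X_\alpha$ let $\Delta(x,y)(\kappa)$ be the first place where $x_\kappa$
and $y_\kappa$ differ, or $f_\alpha(\kappa)$ if they are equal. Define
$$x\sim y\iff\hat x\rest\alpha=\hat y\rest\alpha
\iff f_\beta\le_D\Delta(x,y)\mbox{ for all }\beta<\alpha .$$
Choose a representative in each $\sim$-class, and let $r(x)$ be the representative
of the class of $x$. Put
$$\name\rho(\alpha)=c\bigl(\Delta(\name x^\alpha,r(\name x^\alpha))/D\bigr).$$
This value is computed in $V$ from $\name b(\alpha)$. So $\name\rho\rest\alpha$ is
computed in $V$ from $\name b\rest\alpha$, and $\name\rho$ is a $\lambda$-branch.

Fix $p\in P$ and write $T_\kappa=T_{p_\kappa}(\name\eta_\kappa)$. Every
$t\in T_\kappa$ has an extension $t'$ such that at least $\theta_\kappa$ nodes $s$
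with $t\subseteq s\subsetneq t'$ split in $T_\kappa$. To see this, apply richness
to a condition above $p_\kappa$ which forces $t\subseteq\name\eta_\kappa$.

So we can choose, by recursion on $k<\omega$, increasing ordinals $\alpha_k<\lambda$
and increasing nodes $t^k_\kappa\in T_\kappa$, of lengths $h_k(\kappa)$, such that:
\begin{itemize}
\item[(i)] $t^0_\kappa=\emptyset$;
\item[(ii)] $h_k<_Df_{\alpha_{k+1}}\le h_{k+1}$;
\item[(iii)] at least $\theta_\kappa$ nodes $s$ with
$t^k_\kappa\subseteq s\subsetneq t^{k+1}_\kappa$ split in $T_\kappa$.
\end{itemize}
Let $\alpha=\sup_k\alpha_k<\lambda$. By (ii), for $x,y\in X_\alpha$,
\begin{equation}\label{cut}
x\sim y\iff h_k\le_D\Delta(x,y)\mbox{ for all }k<\omega .
\end{equation}

Call $n:\a\to\omega$ {\em infinite} if $\{\kappa:n(\kappa)\ge k\}\in D$ for every
$k$. Since $D$ is countably incomplete, there is an infinite $n$. Let $m(\kappa)$ be
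the largest $m\le n(\kappa)$ with $h_m(\kappa)\le f_\alpha(\kappa)$. Then $m$ is
infinite, because $h_k<_Df_\alpha$ for every $k$. Choose $x\in X_\alpha$ with
$t^{m(\kappa)}_\kappa\subseteq x_\kappa\in T_\kappa$ for all $\kappa$.

Put $d=\Delta(x,r(x))$, and let $l(\kappa)$ be the largest $l\le m(\kappa)$ with
$h_l(\kappa)\le d(\kappa)$. As $x\sim r(x)$, (\ref{cut}) shows that $l$ is infinite
too. In particular $B=\{\kappa:l(\kappa)\ge1\}\in D$. For $\kappa\in B$ let
$$A_\kappa=\{\gamma:h_{l(\kappa)-1}(\kappa)\le\gamma<h_{l(\kappa)}(\kappa)
\mbox{ and }x_\kappa\rest\gamma\mbox{ splits in }T_\kappa\},$$
and for other $\kappa$ let $A_\kappa=\kappa$. By (iii),
$|A_\kappa|\ge\theta_\kappa$.

Now let $\xi<2^\mu$ be arbitrary, and choose $g\in\prod A_\kappa$ with $c(g/D)=\xi$.
For $\kappa\in B$ the node $x_\kappa\rest g(\kappa)$ splits, and
$g(\kappa)<d(\kappa)\le f_\alpha(\kappa)$. So there is $y_\kappa\in T_\kappa$ of
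length $f_\alpha(\kappa)$ which first differs from $x_\kappa$ at $g(\kappa)$. For
$\kappa\notin B$ put $y_\kappa=x_\kappa$.

Since $l$ is infinite, $h_k\le_Dg$ for every $k$. Hence $y\sim x$ by (\ref{cut}),
and $r(y)=r(x)$. For $\kappa\in B$ the sequence $r(x)_\kappa$ agrees with $x_\kappa$
below $d(\kappa)$, and $g(\kappa)<d(\kappa)$. Therefore
$$\Delta(y,r(y))(\kappa)=g(\kappa)\qquad\mbox{for all }\kappa\in B.$$
By $(\ddagger)$ some $q\ge p$ forces $\name x^\alpha=y$. This $q$ forces
$\name\rho(\alpha)=\xi$. It also forces $\name b\rest\alpha=\hat x\rest\alpha$, so it
forces a value for $\name\rho\rest\alpha$ which does not depend on $\xi$. Thus
$\name\rho$ is a code. \qed

\noindent{\bf Proof of Theorem \ref{noproduct}:}
Take $\c$ and $\lambda_0$ from Lemma \ref{pcf}(2). By the assumption on $\mu$ we can
choose an increasing cofinal sequence of $\kappa_i\in\c$, $i<\tau$, with
$$\kappa_i>\theta_i:=\max\Bigl(\tau,\Bigl|\prod_{j<i}\kappa_j\Bigr|\Bigr).$$
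Fix fresh $\kappa_i$-branches $\name\eta_{\kappa_i}$ for $P$. As $P$ adds no
$\tau$-sequences, Definition \ref{reduced}, applied to $\{\kappa_i:i<\tau\}$ and
$\Jbd$, again gives a $\lambda_0$-branch $\name b$.

Given $p$, we choose conditions $p_s\ge p$, increasing with $s$, for
$s\in\prod_{j<i}\theta_j$ and $i\le\tau$. At limits we take upper bounds. At stage
$i<\tau$ there are at most $\theta_i$ sequences $s$. By Fact \ref{trees} there is
$g(\kappa_i)<\kappa_i$ such that each $T_{p_s}(\name\eta_{\kappa_i})$ has at least
$\theta_i$ nodes on level $g(\kappa_i)$. So we can choose
$p_{s\conc\langle\xi\rangle}\ge p_s$, for $\xi<\theta_i$, deciding
$\name\eta_{\kappa_i}\rest g(\kappa_i)$, with different values for different pairs
$(s,\xi)$.

Take $\alpha$ with $g<_{\Jbd}f_\alpha$. If $s\ne s'$ have length $\tau$, then $p_s$
and $p_{s'}$ force different values for $\name\eta_{\kappa_i}\rest g(\kappa_i)$ for
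all large $i$. So they have no possible value of $\name b(\alpha)$ in common. By
Fact \ref{count} there are at least $\mu^\tau$ such $s$. Thus all the trees
$T_p(\name b)$ are $\mu^\tau$-wide. There are at most $|P|\le\mu^\tau$ of them, so
Lemma \ref{marks}(1) and Fact \ref{code} finish the proof. \qed

\noindent{\bf Proof of Theorem \ref{consistency}:}
We prepare a special normal measure on $\mu$ and then use Prikry forcing. The
preparation combines the lifting method of Silver and Magidor with Woodin's device
of prescribing the values of the new Cohen functions at the critical point; see
\cite{Cu10} for these methods and for the standard facts on lifting used below.
Normal ultrapowers which capture ${\cal P}(\mu^+)$ were studied by Cummings
\cite{Cu93}.

\begin{lemma}\label{prep}
Assume GCH, and let $\mu$ be $\mu^+$-supercompact. There is a forcing extension $W$
in which $2^\mu=\mu^{++}$ and there is a definable elementary embedding $j:W\to M$
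with critical point $\mu$, such that $M$ is closed under $\mu^+$-sequences and every
element of $V^M_{j(\mu)}$ is $j(f)(\mu)$ for some function $f$ on $\mu$.
\end{lemma}

\Proof Let $j:V\to N$ be the ultrapower by a normal measure on
${\cal P}_\mu(\mu^+)$. Then $N$ is closed under $\mu^+$-sequences,
$|j(\mu^{++})|=\mu^{++}$, and $j(\mu^{++})=\sup j''\mu^{++}$. Let $C_\alpha$ be the
forcing of partial functions from $\alpha^{++}\times\alpha$ to $\alpha$ of size
$<\alpha$. Iterate the $C_\alpha$, for inaccessible $\alpha\le\mu$, with Easton
support. Let $G$ be the generic below $\mu$, let $c:\mu^{++}\times\mu\to\mu$ be the
last generic function, and let $W=V[G][c]$. The iteration is $\mu^+$-c.c. In $W$ we
have $2^\mu=\mu^{++}$, and $N[G][c]$ is closed under $\mu^+$-sequences.

The part of the iteration of $N$ strictly between $\mu$ and $j(\mu)$ is
$\mu^{++}$-closed in $W$, and $W$ sees only $\mu^{++}$ dense subsets of it in
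$N[G][c]$. So in $W$ we can build a generic for it and lift $j$ to $j:V[G]\to N_1$.
The model $N_1$ is closed under $\mu^+$-sequences in $W$.

Fix a surjection $e:\mu^{++}\to j(\mu)$. Define a function $m$ on
$j''\mu^{++}\times(\mu+1)$ by
$$m(j(\xi),\gamma)=c(\xi,\gamma)\quad(\gamma<\mu),\qquad m(j(\xi),\mu)=e(\xi).$$
For $\zeta<\mu^{++}$, the restriction $m_\zeta$ of $m$ to $j(\zeta)\times j(\mu)$ has
size at most $\mu^+$, so it is a condition in $j(C_\mu)$. Let $E$ be the set of
conditions in $j(C_\mu)$ which are compatible with $m$ as functions. It is closed
under unions of increasing sequences of length at most $\mu^+$.

Let $q\in E$, and let $A\in N_1$ be a maximal antichain. By the chain condition,
there is $\zeta<\mu^{++}$ such that $q$ and all members of $A$ have domain inside
$j(\zeta)\times j(\mu)$. If $a\in A$ is compatible with $q\cup m_\zeta$, then
$q\cup a\in E$. As $W$ sees only $\mu^{++}$ maximal antichains of $N_1$, we can build
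in $W$ an $N_1$-generic function $c'$ for $j(C_\mu)$ with $m\subseteq c'$.

For each condition $p\subseteq c$ we have $j(p)\subseteq m$. So $j$ lifts to
$j:W\to M=N_1[c']$, and $M$ is closed under $\mu^+$-sequences. Every ordinal
$e(\xi)<j(\mu)$ equals $j(c(\xi,\cdot))(\mu)$. Composing with a bijection from $\mu$
onto $V^W_\mu$ gives the last assertion. \qed

Work in $W$, and let $U=\{A\subseteq\mu:\mu\in j(A)\}$, a normal measure. Let
$\iota(\alpha)$ be the least inaccessible above $\alpha$.

\begin{definition}\rm
${\cal F}$ is the set of functions $F$, defined on the nonempty finite subsets of
$\mu$, with $F(t)\in\pre{\iota(\max t)>}2$. We write $F\le^*F'$ if for some $A\in U$
we have $F(t)\subseteq F'(t)$ whenever $\max t\in A$.
\end{definition}

\begin{fact}\label{closed}
$({\cal F},\le^*)$ is $\mu^{++}$-closed.
\end{fact}

\Proof By the definition of $U$, $F\le^*F'$ holds if and only if
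$$j(F)(u\cup\{\mu\})\subseteq j(F')(u\cup\{\mu\})\quad\mbox{for all }
u\in[\mu]^{<\omega}.$$
Given an increasing sequence $\langle F_\xi:\xi<\delta\rangle$, with $\delta<\mu^{++}$,
put $z(u)=\bigcup_\xi j(F_\xi)(u\cup\{\mu\})$. The sequence of the $j(F_\xi)$ is in
$M$, where $j(\iota)(\mu)$ is a regular cardinal between $\mu^+$ and $j(\mu)$. So
$z\in V^M_{j(\mu)}$, and each $z(u)$ has length less than $j(\iota)(\mu)$. Write
$z=j(f)(\mu)$. For $u\in[\alpha]^{<\omega}$ put $F(u\cup\{\alpha\})=f(\alpha)(u)$ if
this is a member of $\pre{\iota(\alpha)>}2$, and $F(u\cup\{\alpha\})=\emptyset$
otherwise. Then $F$ is an upper bound. \qed

Let $R$ be Prikry forcing with $U$, restricted to sequences of inaccessibles. Let
$\langle\alpha_n:n<\omega\rangle$ be the generic sequence, and put
$\kappa_n=\iota(\alpha_n)$. The forcing $R$ preserves cardinals and the value of
$2^\mu$, and adds no bounded subsets of $\mu$. So the $\kappa_n$ are inaccessible in
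the extension, and increase to $\mu$. Let $\name P$ name $\prod_n\pre{\kappa_n>}2$. It
remains to show that $R*\name P$ adds no map from $\mu^+$ onto $\mu^{++}$.

A {\em lower part} is a pair $\ell=(s,x)$, where $s=\{s_0<\dots<s_{n-1}\}$ is a Prikry
stem and $x\in\prod_{i<n}\pre{\iota(s_i)>}2$. There are $\mu$ lower parts. For a Prikry
condition $(s,A)$ and $F\in{\cal F}$, let $[\ell,A,F]$ be the condition
$((s,A),\name p)$, where
$$\name p_i=x_i\quad(i<n),\qquad
\name p_i=F(\{\alpha_0,\dots,\alpha_i\})\quad(i\ge n).$$

These conditions are dense. Indeed, let $((s,A),\name p)$ be any condition. Once a stem
$t$ is fixed, each $\name p_i$ with $i<|t|$ has fewer than $\mu$ possible values, so a
direct extension decides it. First shrink $A$ to decide $\name p_i$ for $i<|s|$. Then,
for each $t=s\cup u$ with $\emptyset\ne u\in[A]^{<\omega}$, choose $(t,A_t)$ forcing a
value $F(t)$ for $\name p_{|t|-1}$. Finally intersect $A$ with the diagonal intersection
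of the $A_t$.

We also note two properties of the order.
\begin{itemize}
\item[(1)] If $F\le^*F'$, then for all $\ell$ and $A$ there is $A'\in U$ such that
$[\ell,A',F']\ge[\ell,A,F]$. The same holds for every smaller $A'\in U$.
\item[(2)] If $[\ell',A',F']\ge[\ell,A,F]$, we may assume $F\le^*F'$. For if $s'$ is the
stem of $\ell'$, then $F(t)\subseteq F'(t)$ for all $t=s'\cup u$ with
$\emptyset\ne u\in[A']^{<\omega}$. The other values of $F'$ do not affect the condition,
and can be replaced by those of $F$.
\end{itemize}

Let $\name\pi$ name a function from $\mu^+$ to $\mu^{++}$, and let $[\ell_0,A_0,F_0]$ be
given. There are $\mu^+$ pairs $(\xi,\ell)$ with $\xi<\mu^+$. Treat them one at a time,
using Fact \ref{closed} and (1). This gives $F\ge^*F_0$ such that for every pair
$(\xi,\ell)$:
\begin{quote}
if some $[\ell,A',F']$ with $F'\ge^*F$ decides $\name\pi(\xi)$, then some $[\ell,A,F]$
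decides it.
\end{quote}
In that case fix such an $A$, and call the value $v(\xi,\ell)$.

By (1) choose $r=[\ell_0,A_1,F]\ge[\ell_0,A_0,F_0]$. Suppose that $[\ell,A',F']\ge r$
forces $\name\pi(\xi)=\gamma$. By (2) we may assume $F\le^*F'$, so $v(\xi,\ell)$ is
defined. By (1), $[\ell,A',F']$ is compatible with the condition which defined it. Hence
$\gamma=v(\xi,\ell)$. So $r$ forces the range of $\name\pi$ into a set of $W$ of size at
most $\mu^+$, and $\mu^{++}$ is preserved.

A generic for $\pre{\mu^+>}2$ over the Prikry extension would list all subsets of $\mu$
of that model in order type $\mu^+$. There are $\mu^{++}$ of them, so the product adds no
such generic. \qed

\end{document}
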